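\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathsf d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sign}

\begin{document}

\title[Continuous solutions to multidimensional balance laws]{Sharp H\"older regularity of continuous solutions to multidimensional balance laws and applications in the Engel group}
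\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal modulus of continuity of continuous entropy solutions to a scalar balance law with bounded source, in any space dimension $d$. If the flux is nonlinear of order $\ell$, these solutions are $1/\ell$-H\"older continuous and their increments are $o(|h|^{1/\ell})$ at almost every point. For the Burgers flux this raises the known exponent $1/(2d)$ to the sharp value $1/(d+1)$. The almost everywhere estimate comes from an anisotropic first order expansion, which also yields a Rademacher theorem in the Engel group and in all model filiform groups. When $d\ge2$ the entropy condition cannot be removed: we construct continuous weak solutions, with zero source, that are nowhere H\"older continuous.
\end{abstract}

\maketitle

\section{Introduction}

When the flux is nonlinear, different values of a solution travel with different velocities. A solution that stays continuous must keep these values from colliding, and this limits how fast it can oscillate. We quantify this effect for
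\begin{equation}\label{e:law}
\partial_tu+\dv_xf(u)=g\quad\text{in an open set }\Omega\subset\R\times\R^d,\qquad f\in C^2(\R;\R^d),\quad g\in L^\infty(\Omega).
\end{equation}

For $d=1$, continuous solutions were studied through characteristics in \cite{Daf,BCSC,ABC}. Caravenna, Marconi and Pinamonti \cite{CMP} proved that they are locally $1/\ell$-H\"older continuous if $f$ is nonlinear of order $\ell$, and that
\begin{equation}\label{e:littleo}
u(z+h)-u(z)=o\big(|h|^{1/\ell}\big)\quad\text{as }h\to0,\qquad\text{for a.e. }z=(t,x)\in\Omega .
\end{equation}
For $d\ge2$ the best result we know of is due to Ancona, Caravenna, Cliffe and Marconi \cite{ACCM}, and concerns continuous isentropic solutions. They obtain H\"older continuity in $x$ with exponent $\alpha/(2d)$ under the nonlinearity condition \eqref{e:LPT} of Lions, Perthame and Tadmor \cite{LPT}, and with exponent $1/(2d)$ if $f'',\dots,f^{(d+1)}$ are everywhere independent. They do not obtain an analogue of \eqref{e:littleo}.

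We extend both conclusions of \cite{CMP} to every dimension, with no loss in the exponent. First, Theorem~\ref{t:holder} gives the optimal modulus of continuity of continuous entropy solutions, jointly in $t$ and $x$, for a general flux. The exponents of \cite{ACCM} improve to
\[
\frac{\alpha}{1+\alpha}\qquad\text{and}\qquad\frac1{d+1},
\]
and the exponent is $1/\ell$ for fluxes nonlinear of order $\ell$ (Definition~\ref{d:order}). Second, Theorem~\ref{t:fine} proves \eqref{e:littleo} for these fluxes. More precisely, with $A=(1,f')$ and for almost every $z$ such that $u(z)$ avoids a discrete set,
\begin{equation}\label{e:expansion}
u\Big(z+\sum_{j=0}^dy_jA^{(j)}(u(z))\Big)=u(z)+g(z)y_0+o\Big(\max_{0\le j\le d}|y_j|^{\frac1{j+1}}\Big)\quad\text{as }y\to0 .
\end{equation}
For $d=1$ every continuous weak solution is isentropic \cite[Lemma~42]{ABC}, so these theorems contain the regularity results of \cite{CMP}. For $d\ge2$ the entropy condition is needed: by Theorem~\ref{t:wild}, continuous weak solutions of the Burgers equation obey no common modulus of continuity, even if $g=0$.

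\medskip
In \cite{CMP}, estimate \eqref{e:littleo} leads to a new proof of the Rademacher theorem of Franchi, Serapioni and Serra Cassano \cite{FSSC} in the first Heisenberg group, and the Engel group is proposed as a further target. The Rademacher theorems of \cite{FSSC,FMS,Vit} do not cover that group. The obstruction is that its sets with constant horizontal normal need not be half-spaces \cite{BLD}. For sets of finite perimeter in general Carnot groups, Ambrosio, Kleiner and Le Donne \cite{AKL} showed that at almost every boundary point \emph{some} blow-up is a half-space. The same obstruction appears in the proof of \eqref{e:expansion} when $d\ge2$, and we overcome it with an estimate summed over all scales. We then obtain almost everywhere intrinsic differentiability in the Engel group and in all model filiform groups, for the splitting described in \S~\ref{S:engel}.

\medskip
\noindent\textbf{Structure of the paper:}
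\S~\ref{S:prel} contains a transport identity and shows that continuous entropy solutions are isentropic. The optimal modulus is found in \S~\ref{S:holder}, while \eqref{e:littleo} and \eqref{e:expansion} are proved in \S~\ref{S:fine}. The Rademacher theorem follows in \S~\ref{S:engel}, and \S~\ref{S:wild} gives the counterexample. Appendix~\ref{S:app} collects the facts we need on nonlinear fluxes.

\section{Preliminary results}\label{S:prel}

We set $n=d+1$ and number the coordinates of $\R^n$ from $0$ to $d$. We write $|E|$ for Lebesgue measure and $B_r$ for the Euclidean ball of radius $r$ centered at $0$. We fix $G>0$ with $\|g\|_\infty\le G$, and put
\[
F(v)=(v,f(v)),\qquad A=F',\qquad \chi(z,v)=\one_{\{u(z)>v\}} .
\]
The model case is $A_\circ(s)=(1,s,\dots,s^d/d!)$, with $F_\circ(s)=\int_0^sA_\circ$.

\begin{definition}
A function $u\in C^0(\Omega)$ is an \emph{entropy solution} of \eqref{e:law} if $\dv_zq(u)\le\eta'(u)g$ in $\mathcal D'(\Omega)$ whenever $\eta\in C^2(\R)$ is convex and $q'=\eta'A$. It is \emph{isentropic} if equality holds for all $\eta\in C^2(\R)$.
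\end{definition}

By density of linear combinations of products $\varphi(z)\eta'(v)$, being isentropic is equivalent to the kinetic equation \cite{LPT,ACCM}
\begin{equation}\label{e:kin}
-\iint\chi\,A(v)\cdot\nabla_z\Psi\,dz\,dv=\int g(z)\Psi(z,u(z))\,dz
\end{equation}
for all $\Psi\in C_c(\Omega\times\R)$ with $\nabla_z\Psi$ continuous. We use it along curves parametrized by $v$.

\begin{lemma}\label{l:transport}
Let $u$ be isentropic, let $\vartheta\in C^0([a,b])$, and let $\gamma:[a,b]\to\Omega$ satisfy $\gamma'=\vartheta A$. Let $\phi$ be a standard mollifier of radius $\rho<\dist(\gamma([a,b]),\partial\Omega)$, and set $m(v)=\int\chi(z,v)\phi(z-\gamma(v))\,dz$. Then, for every Lipschitz function $\zeta$ on $\R$ vanishing outside $(a,b)$,
\begin{equation}\label{e:transport}
\int_a^b\zeta'm\,dv=\int_{\{a<u<b\}}\zeta(u)\big(1-\vartheta(u)g\big)\,\phi(z-\gamma(u))\,dz .
\end{equation}
\end{lemma}

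\begin{proof}
Let $\psi(z,v)=\phi(z-\gamma(v))$, so that $\partial_v\psi=-\vartheta A\cdot\nabla_z\psi$. Taking $\Psi=\zeta\vartheta\psi$ in \eqref{e:kin} gives $\iint\chi\zeta\,\partial_v\psi=\int g\,\zeta(u)\vartheta(u)\psi(z,u)$. Subtract this from $\iint\chi\,\partial_v(\zeta\psi)=\int\zeta(u)\psi(z,u)$.
\end{proof}

\begin{lemma}\label{l:converse}
Let $u\in C^0(\Omega)$ and $G>0$. Assume that, for each choice of sign, one of the functions $\one_{\{u>v\}}$, $\one_{\{u\ge v\}}$ is nonincreasing along all arcs $v\mapsto(p\pm F(v)/G,v)$ contained in $\Omega\times\R$. Then $u$ is an isentropic solution with a source bounded by $G$.
\end{lemma}

\begin{proof}
The two functions agree almost everywhere, so $G\partial_v\chi\pm A\cdot\nabla_z\chi\le0$ in distributions. Now $-\partial_v\chi$ is the image of Lebesgue measure under $z\mapsto(z,u(z))$. Hence $A\cdot\nabla_z\chi$ has a density in $[-G,G]$ with respect to this measure, which is \eqref{e:kin}.
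\end{proof}

For $g=0$, results like the next one are in \cite{BBM,Sil}.

\begin{proposition}\label{p:isentropic}
Every continuous entropy solution of \eqref{e:law} is isentropic.
\end{proposition}

\begin{proof}
Approximating the entropy $(k-u)_+$ gives $\dv_z\int_u^{\max\{u,k\}}A\le G\one_{\{u<k\}}$. Let $\Psi(z,v)$ be smooth, nonincreasing in $v$, and zero both for large $v$ and for $z$ outside a compact subset of $\Omega$. Testing with $-\partial_v\Psi(\cdot,k)$ and integrating in $k$, we get
\begin{equation}\label{e:super}
\iint_{\{v>u\}}\big(A\cdot\nabla_z\Psi-G\partial_v\Psi\big)\,dz\,dv\ge0 .
\end{equation}
By mollification, $\Psi\in C^1$ suffices.

Suppose that $\dot x=f'(v(t))$, $\dot v=-G$ and $(t,x(t))\in\Omega$ on $[t_0,t_1]$, and that $u(t,x(t))>v(t)$ at $t=t_0$. We claim that this inequality persists. Let $\Lambda$ bound $|f''|$ on $[v(t_1)-1,v(t_0)+1]$, put $r(t)=r_0e^{-\Lambda(t-t_0)}$, and define
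\[
\psi=r(t)^2-|x-x(t)|^2-(v-v(t))_+^2,\qquad J(t)=\iint_{\{v>u(t,x)\}}\psi_+^2\,dx\,dv .
\]
For small $r_0\in(0,1)$ the function $J$ is well defined and continuous, and $J(t_0)=0$. Suppose $J(t_*)=0$ with $t_*<t_1$. Then $u(t_*,x)\ge v(t_*)$ for $|x-x(t_*)|\le r(t_*)$. By continuity of $u$, for $t$ in some interval $[t_*,t_*+\tau]$ we have $|v-v(t)|\le r(t)$ on $\{v>u,\ \psi>0\}$. On this set
\[
A\cdot\nabla_z\psi-G\partial_v\psi=2r\dot r-2(x-x(t))\cdot\big(f'(v)-f'(v(t))\big)\le0 .
\]
Taking $\Psi=\zeta(t)\psi_+^2$ with $\zeta\ge0$ in \eqref{e:super} shows that $J$ is nonincreasing on $[t_*,t_*+\tau]$. Thus $J\equiv0$, which implies $u(t,x(t))\ge v(t)+r(t)$ and proves the claim.

The claim is the hypothesis of Lemma~\ref{l:converse} for the sign $-$. Applied to $-u$, an entropy solution with flux $-f(-\,\cdot)$, it gives the hypothesis for the sign $+$. The resulting source equals $\dv_zF(u)=g$.
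\end{proof}

\section{H\"older regularity}\label{S:holder}

The modulus of continuity is determined by the quantity
\[
\kappa(a,b)=\min_{|\xi|=1}\int_a^b|\xi\cdot A(v)|\,dv .
\]

\begin{theorem}\label{t:holder}
Let $u$ be a continuous entropy solution of \eqref{e:law}. Suppose that $u(z')\le a<b\le u(z)$ and $\int_a^b|A|<G\dist(z,\partial\Omega)$. Then there is a unit vector $\xi$ such that
\begin{equation}\label{e:modulus}
\int_a^b|\xi\cdot A|\le G\,|\xi\cdot(z-z')|;\qquad\text{in particular,}\quad\kappa(a,b)\le G|z-z'| .
\end{equation}
Consequently $u\in C^{0,1/\ell}_{\rm loc}(\Omega)$ if $f$ is nonlinear of order $\ell$, and $u\in C^{0,\alpha/(1+\alpha)}_{\rm loc}(\Omega)$ if \eqref{e:LPT} holds on an interval containing the range of $u$.
\end{theorem}

The idea of joining two points by using the velocities of the intermediate values of $u$ appears in \cite{ACCM}, where boxes are transported with $d+1$ fixed velocities. We let $v$ vary along the curve fast enough to dominate the source, so that no error term arises.

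\begin{proof}
The set $\mathcal R=\{\int_a^b\vartheta A:\vartheta\in C_c((a,b)),\ |\vartheta|\le1/G\}$ is convex, and its support function is $\xi\mapsto G^{-1}\int_a^b|\xi\cdot A|$. By separation, \eqref{e:modulus} follows once we show that $z-z'\notin\mathcal R$.

Otherwise there is a curve $\gamma$ as in Lemma~\ref{l:transport}, with $|\vartheta|\le1/G$, equal to $z'$ near $a$ and to $z$ near $b$. It lies in $\Omega$ because its length is less than $\dist(z,\partial\Omega)$. By \eqref{e:transport}, $m'\le0$ in distributions. On the other hand, fix compact intervals $I_a,I_b\subset(a,b)$, near $a$ and near $b$, on which $\gamma=z'$ and $\gamma=z$ respectively. For small $\rho$, continuity of $u$ gives $m=0$ on $I_a$ and $m=1$ on $I_b$, a contradiction.

If $z,z'$ are close enough to a given point and $u(z')<u(z)$, we may take $a=u(z')$ and $b=u(z)$. The H\"older bounds then follow from Lemma~\ref{l:flux}.
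\end{proof}

\begin{example}
The estimate is optimal. Let $\xi$ be a unit vector with $\xi\cdot A\ne0$ almost everywhere, and set
\[
\Pi(v)=G^{-1}\int_{v_0}^v|\xi\cdot A|,\qquad u(z)=\Pi^{-1}(\xi\cdot z).
\]
A change of variables in $\xi\cdot q=\int\eta'\,\xi\cdot A$ shows that $u$ is isentropic with source $G\sgn(\xi\cdot A(u))$. If $\xi$ attains $\kappa(a,b)$, the sets $\{u=a\}$ and $\{u=b\}$ are at distance exactly $\kappa(a,b)/G$. If $f$ is nonlinear of order $\ell$ and $\ell$ is the least order at $v_0$, choose $\xi$ orthogonal to $A(v_0),\dots,A^{(\ell-2)}(v_0)$. Then $|\Pi(v)|\le C|v-v_0|^\ell$ near $v_0$, so no exponent above $1/\ell$ is possible.
\end{example}

\begin{remark}
For $d=1$ and equal times, \eqref{e:modulus} reads $\min_c\int_a^b|f'-c|\le G|x-x'|$, whatever the inflection points of $f$. For $f(u)=u^2$ it gives the H\"older constant $\sqrt{2G}$, which is attained by the example in \cite[\S~3]{CMP}.
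\end{remark}

\section{Finer H\"older regularity}\label{S:fine}

For $f\in C^{d+1}$, let $W(v)$ be the matrix with columns $A(v),\dots,A^{(d)}(v)$, and let $Z=\{\det W=0\}$.

\begin{theorem}\label{t:fine}
Let $u$ be a continuous entropy solution of \eqref{e:law}.
\begin{enumerate}
\item If $f\in C^{d+1}$, then \eqref{e:expansion} holds for almost every $z\in\Omega\setminus u^{-1}(Z)$.
\item If $f$ is nonlinear of order $\ell$, then \eqref{e:littleo} holds.
\end{enumerate}
\end{theorem}

For $d=1$ the proof in \cite{CMP} works at Lebesgue points of $g$ for suitable coverings. This is not enough for $d=2$: the function $(6y_2)^{1/3}$ is an isentropic solution of $\dv F_\circ(u)=1$, and it violates \eqref{e:littleo} with $\ell=3$ at the origin. We show instead that such behavior is rare. When the scale is multiplied by a small $\lambda$, the measure of the set where it occurs gains a factor $\lambda^3$ (Lemma~\ref{l:gain}). The errors caused by the oscillation of $g$ lose only about $\lambda^{-2}$ (Lemmas~\ref{l:monotone} and~\ref{l:carleson}). Summing defects of monotonicity over scales is in the spirit of \cite{CKN,NY}, although we use none of their results.

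\subsection{Blow-ups}\label{ss:blow}
Fix an open ball $X\Subset\Omega\setminus u^{-1}(Z)$. Constants may depend on $f,G,u,X$. Set $Q=n(n+1)/2$ and, for $z,z'\in X$,
\begin{gather*}
\|y\|=\max_j|y_j|^{1/(j+1)},\qquad M_{v,r}=W(v)\operatorname{diag}(r,r^2,\dots,r^{d+1}),\\
\dd(z,z')=\|W(u(z))^{-1}(z'-z)\|,\qquad D(z,r)=z+M_{u(z),r}(-1,1)^n .
\end{gather*}
This is the scaling of \cite[\S~3]{Sil}, and the sets $D(z,r)$ replace the coverings of \cite[\S~4]{CMP}. By Taylor's formula, for each $\Lambda>0$ and uniformly for $v,v'\in u(\overline X)$,
\begin{align}
&rM_{v,r}^{-1}A(v+rs)\to A_\circ(s)&&\text{as $r\to0$, uniformly for }|s|\le\Lambda,\label{e:taylor}\\
&|M_{v,r}^{-1}M_{v',r}|\le C_\Lambda&&\text{if $|v-v'|\le\Lambda r$ and }r\le\Lambda .\label{e:frame}
\end{align}
Moreover,
\begin{equation}\label{e:lip}
|u(z)-u(z')|\le C\,\dd(z,z')\qquad\text{for }z,z'\in X .
\end{equation}
Indeed, let $r=|u(z)-u(z')|>0$ and $M=M_{u(z),r}$. If $r$ is small, \eqref{e:modulus} and \eqref{e:taylor} give $c|M^T\xi|\le G|M^T\xi|\,|M^{-1}(z'-z)|$, whence $\dd(z,z')\ge c'r$. Otherwise $|z-z'|$ is bounded below, by uniform continuity.

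By \eqref{e:frame} and \eqref{e:lip}, $\dd$ is symmetric and satisfies the triangle inequality up to constant factors. For the same reason, the number of $r$-separated points in $X\cap D(z,\Lambda r)$ is bounded in terms of $\Lambda$. Since $|D(z,r)|\simeq r^Q$, the usual Vitali covering argument gives
\begin{equation}\label{e:leb}
\lim_{r\to0}\fint_{D(z_0,r)}|g-g(z_0)|=0\qquad\text{for a.e. }z_0\in X .
\end{equation}

With $v_0=u(z_0)$ and $M=M_{v_0,r}$, the \emph{blow-up at $(z_0,r)$} is
\[
U(y)=\frac{u(z_0+My)-v_0}r,\qquad\Phi(s)=M^{-1}\big(F(v_0+rs)-F(v_0)\big),\qquad\tilde g(y)=g(z_0+My).
\]
By Proposition~\ref{p:isentropic}, $U$ is an isentropic solution of $\dv\Phi(U)=\tilde g$. By \eqref{e:taylor}, $\Phi'\to A_\circ$ as $r\to0$. By \eqref{e:frame} and \eqref{e:lip}, for each $R$ and all small $r$,
\begin{equation}\label{e:Uholder}
|U(y)-U(y')|\le C_R|y-y'|^{1/n}\qquad\text{on }B_R .
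\end{equation}
Thus, where \eqref{e:leb} holds, the blow-ups are locally uniformly precompact as $r\to0$. Each limit $U_\infty$ is an isentropic solution of $\dv F_\circ(U_\infty)=g(z_0)$ on $\R^n$ with $U_\infty(0)=0$. To prove \eqref{e:expansion} at $z_0$ it suffices to show, for one $\lambda\in(0,1)$, that every limit along a subsequence of $r=\lambda^k$ equals $g(z_0)y_0$.

If $g(z_0)=0$, Theorem~\ref{t:holder} applies to $U_\infty$ with every $G>0$, so $U_\infty=0$. For $c\ne0$ the function $u(cz)$ is isentropic with source $cg(cz)$, so it remains to treat the set $\{1\le g\le2\}$. By Egorov's theorem we may restrict attention to a compact set
\[
K\subset X\cap\{1\le g\le2\}\quad\text{on which the limit \eqref{e:leb} is uniform.}
\]
From now on constants may also depend on $K$.

\subsection{Almost monotone sets}
The next lemma does not involve the equation. Let
\[
\mathcal C=\Big\{\int_{-1}^1\mu A_\circ\,ds\ :\ \mu\text{ is Lipschitz and positive on }[-1,1]\Big\}.
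\]
This convex cone is open, because $P\mapsto\int_{-1}^1PA_\circ$ is an isomorphism from the polynomials of degree at most $d$ onto $\R^n$. Its closure contains $A_\circ([-1,1])$. Monotonicity in such directions is a known feature of sets with constant normal \cite{AKL,BLD}. For a continuous curve $\mathsf a$ in $\R^n$ put
\[
h_\lambda[\mathsf a](s)=2\mathsf a(s)-\fint_{s-\lambda}^{s+\lambda}\mathsf a .
\]
Let $\bar e=\fint_{-1}^1A_\circ\in\mathcal C$, and fix $\rho_0>0$ with $\bar e/4+\overline B_{2\rho_0}\subset\mathcal C\cap B_1$. By continuity we can fix $\sigma\in(0,1/100)$, depending only on $d$, so that
\begin{equation}\label{e:sigma}
|h_\lambda[\mathsf a](s)|\le2,\qquad\big|h_\lambda[\mathsf a](s)-\tfrac12h_1[\mathsf a](s')-\tfrac12\bar e\big|<\rho_0
\end{equation}
whenever $|s|$, $|s'|$, $\lambda$ and $\sup_{[-2,2]}|\mathsf a-A_\circ|$ are at most $\sigma$. Set $I=[-\sigma,\sigma]$. Given a Borel subset of $\R^n\times I$ with sections $E_s$, a map $h:I\to\R^n$ and sets $O,H\subset\R^n$, define
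\begin{align*}
S_\delta(h,O)&=\big|\{(p,s)\in O\times I:\ p\in E_s,\ p+\delta h(s)\notin E_s\}\big|,\\
T_\delta(H,O)&=\big|\{(p,s,s',e)\in O\times I^2\times H:\ p\in E_s,\ p+\delta e\notin E_{s'}\}\big| .
\end{align*}

\begin{lemma}\label{l:gain}
There is $C_0=C_0(d)$ with the following property. For every $\lambda\in(0,\sigma]$ there are $\varepsilon\in(0,\sigma]$, $C_\lambda$ and a compact set $H\subset\mathcal C$ such that
\[
S_\delta\big(h_\lambda[\mathsf a],B_{1/4}\big)\le C_0\lambda^3S_\delta\big(\tfrac12h_1[\mathsf a],B_{1/2}\big)+C_\lambda T_\delta(H,B_{1/2})
\]
for every family $(E_s)$, every $\delta\in(0,1/20)$ and every $\mathsf a$ with $\sup_{[-2,2]}|\mathsf a-A_\circ|\le\varepsilon$.
\end{lemma}

\begin{proof}
We omit $\mathsf a$ from the notation. It suffices to prove
\begin{equation}\label{e:unit}
S_1(h_\lambda,B_1)\le C(d)\lambda^3S_1(\tfrac12h_1,B_4)+C_\lambda T_1(H,B_4).
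\end{equation}
Indeed, one rescales \eqref{e:unit} to the balls $p_0+B_\delta$ and $p_0+B_{4\delta}$, and integrates over $p_0\in B_{1/4+\delta}$.

\smallskip\noindent\textbf{Step 1.} We claim that there is $C_1=C_1(d)$ such that, for suitable $\varepsilon,\tau>0$ and $H$ depending on $\lambda$,
\begin{equation}\label{e:compact}
T_1(H,B_4)\le\tau\quad\Longrightarrow\quad S_1(h_\lambda,B_1)\le2C_1\lambda^3 .
\end{equation}
Consider curves $\mathsf a_j\to A_\circ$ uniformly, compact sets $H_j$ exhausting $\mathcal C\cap B_1$, and families $(E^j_s)$ with $T_1(H_j,B_4)\to0$. It is enough to show that $\lim S_1(h_\lambda,B_1)\le C_1\lambda^3$ along a subsequence.

Let $\omega(p,s)$ be a weak$^*$ limit of $\one_{E^j_s}(p)$. Tensor products pass to weak$^*$ limits, so
\[
\omega(p,s)\big(1-\omega(p+e,s')\big)=0\qquad\text{for a.e. }(p,s,s')\in B_4\times I^2 .
\]
This holds first for almost every $e\in\mathcal C\cap B_1$, and then for every $e\in\overline{\mathcal C}\cap B_1$ by continuity of translations in $L^1_{\rm loc}$. The choice $e=0$ shows that $\omega(p,s)=\one_E(p)$ on $B_4\times I$ for a set $E$. In particular the convergence is strong there. The other choices give $e\cdot\nabla\one_E\ge0$ in $B_4$ for all $e\in\overline{\mathcal C}$. Testing with a cutoff, for $e$ in a basis contained in $\mathcal C$, we find $|\nabla\one_E|(B_3)\le C(d)$.

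Write $\nabla\one_E=\nu|\nabla\one_E|$. At $|\nabla\one_E|$-almost every point, the polynomial $P=\nu\cdot A_\circ$ is nonzero, has bounded coefficients, and is nonnegative on $[-1,1]$. Integrating along segments,
\[
\lim_jS_1(h_\lambda,B_1)\le\int_{B_3}\int_I\Big(\fint_{s-\lambda}^{s+\lambda}P-2P(s)\Big)_+ds\,d|\nabla\one_E| .
\]
The integrand is at most $|\fint_{s-\lambda}^{s+\lambda}P-P(s)|\le C(d)\lambda^2$. It vanishes if $s$ is at distance at least $2d\lambda$ from all complex roots of $P$, since then $P\le(1+\frac1{2d})^dP(s)\le2P(s)$ on $[s-\lambda,s+\lambda]$. The remaining $s$ form a set of measure at most $4d^2\lambda$. This proves the claim.

\smallskip\noindent\textbf{Step 2.} Enlarge $H$ so that it contains $\bar e/4+\overline B_{2\rho_0}$. Let $Y=I\times(\bar e/4+B_{\rho_0})$ and $c_1=|Y|/2$. If $T_1(H,B_4)>\tau$, then \eqref{e:unit} holds with $C_\lambda=|B_1||I|/\tau$. If $T_1(H,B_4)\le\tau$ and $S_1(\frac12h_1,B_4)\ge c_1$, it follows from \eqref{e:compact}.

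Suppose finally that $S_1(\frac12h_1,B_4)<c_1$, and let $(p,s)$ be counted by $S_1(h_\lambda,B_1)$. For $(s',e)$ in a subset of $Y$ of measure at least $c_1$, we then have
\[
p+e\notin E_{s'}\qquad\text{or}\qquad p':=p+e+\tfrac12h_1(s')\in E_{s'} .
\]
In the first case $(p,s,s',e)$ is counted by $T_1(H,B_4)$. In the second case $(p',s',s,e')$ is counted, where $e'=h_\lambda(s)-\frac12h_1(s')-e$. Indeed $e'\in H$ and $p'\in B_4$ by \eqref{e:sigma}, and $p'+e'=p+h_\lambda(s)\notin E_s$. The map $(p,s,s',e)\mapsto(p',s',s,e')$ preserves measure. Hence $c_1S_1(h_\lambda,B_1)\le2T_1(H,B_4)$.
\end{proof}

\subsection{The error due to the source}
Consider the blow-up at $(z_0,r)$, with $z_0\in K$ and $r$ small, and set $N=3n^2(n+1)+n$. We call a pair $(\theta,\mathcal P)$ \emph{$\delta$-admissible} if $\theta\in[1/3,2]$ and $\mathcal P$ is a countable cover of $B_8$ by disjoint Borel subsets of $B_9$ of diameter at most $\delta^N$. Let $\bar g$ be obtained by averaging $\tilde g$ on each set of $\mathcal P$, and put
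\begin{equation}\label{e:Es}
E_s=\{p:\ U(p+\theta\Phi(s))>s\},\qquad\mathcal E=\int_{B_8}|\theta\bar g-1|^2\,dy .
\end{equation}

\begin{lemma}\label{l:monotone}
For each compact set $H\subset\mathcal C$ there are $r_0,\delta_0,C_H>0$ such that
\[
T_\delta(H,B_{1/2})\le C_H\,\mathcal E/\delta
\]
for all $z_0\in K$, $r\le r_0$, $\delta\le\delta_0$ and all $\delta$-admissible pairs.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $s_1,s_2\in[-1,1]$ with $|s_1-s_2|\ge1/2$. Let $\mu:[-2,2]\to[1/\Lambda,\Lambda]$ be $\Lambda$-Lipschitz. In this step the constants and the smallness of $\delta$ depend on $\Lambda$. Put $a_1=s_1-\delta^2$ and $a_2=s_2+\delta^2$, and let $J$ be the interval between them. With $\varsigma=\sgn(s_2-s_1)$, set
\[
\vartheta=\theta+\varsigma\delta\mu,\qquad\gamma_p(s)=p+\theta\Phi(s_1)+\int_{a_1}^s\vartheta\Phi'\quad(s\in J).
\]
For $p\in B_1$ and small $r,\delta$, these curves lie in $B_6$. We have $\gamma_p(a_2)=p+k+\theta\Phi(s_2)$, where
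\begin{equation}\label{e:shift}
k=\delta\int_J\mu\Phi'+O(\delta^2)
\end{equation}
and the remainder does not depend on $p$ or $\mu$. We claim that
\begin{equation}\label{e:leg}
\big|\{p\in B_1:\ p\in E_{s_1},\ p+k\notin E_{s_2}\}\big|\le C\mathcal E/\delta .
\end{equation}

For $p$ in this set, $U(\gamma_p(a_1))>a_1+\delta^2$ and $U(\gamma_p(a_2))\le a_2-\delta^2$. Apply Lemma~\ref{l:transport} to $U$ and $\gamma_p$, with $\rho=\delta^{3n}$ and $\zeta(s)=\min\{1,\dist(s,\R\setminus J)/\rho\}$. By \eqref{e:Uholder}, $m=1$ within distance $\rho$ of $a_1$ and $m=0$ within distance $\rho$ of $a_2$. Therefore
\[
1=\int_{\{U\in J\}}\zeta(U)\,\varsigma\big(1-\vartheta(U)\tilde g\big)\,\phi(y-\gamma_p(U))\,dy .
\]
The function multiplying $\tilde g$ is supported in $B_7$, and its $1/n$-H\"older constant is at most $C\rho^{-n-1}$. Its oscillation on each set of $\mathcal P$ is thus at most $C\rho^{-n-1}\delta^{N/n}=C\delta$. So replacing $\tilde g$ by $\bar g$ changes the integral by at most $1/2$. With $w=\theta\bar g-1$ and $\beta=\delta\mu(U)/\theta\in[\delta/(2\Lambda),1]$, we have
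\[
\varsigma\big(1-\vartheta(U)\bar g\big)=-\beta-\varsigma(1+\varsigma\beta)w\le2|w|-\beta\le w^2/\beta .
\]
It follows that
\[
\frac12\le\frac{2\Lambda}\delta\int_{B_8\cap\{U\in J\}}w^2\,\phi(y-\gamma_p(U))\,dy .
\]
Since $\gamma_p=p+\gamma_0$ and $\int\phi=1$, integration in $p$ gives \eqref{e:leg}.

\smallskip\noindent\textbf{Step 2.} Fix $e_*=\int_{-1}^1\mu_*A_\circ\in H$, and extend $\mu_*$ by constants. Given $s,s'\in I$, use Step~1 for the three pairs $(s,1)$, $(1,-1)$, $(-1,s')$. For the first and the third, let $\mu$ be a small constant $c>0$. For the second, let $\mu=\mu_*+P$ with $P$ a polynomial of degree at most $d$. By \eqref{e:shift}, the three shifts add up to
\[
\delta\Big(e_*+e_{\rm err}+\int_{-1+\delta^2}^{1-\delta^2}P\Phi'\Big),
\]
where $e_{\rm err}$ does not depend on $P$ and tends uniformly to $0$ as $c,r,\delta\to0$. As a linear function of $P$, the integral tends to an isomorphism. Fix $c$ small. Then, for all small $r,\delta$ and all $e$ near $e_*$, we can make the total shift equal to $\delta e$ with $|P|\le\frac12\min\mu_*$ on $[-2,2]$. All shifts are $O(\delta)$, so three applications of \eqref{e:leg} give
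\[
|\{p\in B_{1/2}:\ p\in E_s,\ p+\delta e\notin E_{s'}\}|\le C\mathcal E/\delta .
\]
Cover $H$ by finitely many such neighborhoods, and integrate in $s,s',e$.
\end{proof}

To sum the errors we use the adjacent dyadic systems of Hyt\"onen and Kairema \cite[Theorem~4.1 and its proof]{HK}. In a geometrically doubling quasi-metric space there are $\beta\in(0,1)$, $C\ge1$ and finitely many nested sequences $(\mathcal D^i_j)_{j\in\mathbb Z}$ of countable Borel partitions with two properties. The sets of $\mathcal D^i_j$ have diameter at most $C\beta^j$, and each ball of radius $\beta^j/C$ lies in a set of $\mathcal D^i_j$ for some $i$. By \S~\ref{ss:blow}, this applies to $X$ with the symmetrization of $\dd$.

\begin{lemma}\label{l:carleson}
Let $\lambda,c_*\in(0,1)$, and let $\mathcal N_k\subset K$ be $c_*\lambda^k$-separated for $\dd$. There are $k_0$ and $C$, depending on $\lambda$ and $c_*$, with the following property. For each $\delta\in(0,1/2)$, the blow-ups at $(z_0,\lambda^k)$, with $k\ge k_0$ and $z_0\in\mathcal N_k$, have $\delta$-admissible pairs whose errors $\mathcal E=\mathcal E(z_0,k,\delta)$ satisfy
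\[
\sum_{k\ge k_0}\sum_{z_0\in\mathcal N_k}\lambda^{kQ}\,\mathcal E(z_0,k,\delta)\le C\log(1/\delta).
\]
\end{lemma}

\begin{proof}
Let $g^i_j$ be the conditional expectation of $g$ with respect to $\mathcal D^i_j$, and let $r=\lambda^k$. Choose $j(k)$ with $\beta^{j(k)}\simeq r$ so that each $D(z_0,8r)$ lies in a set of some $\mathcal D^i_{j(k)}$. This set is contained in $D(z_0,Cr)$. By the choice of $K$, for $k\ge k_0$ the average of $g$ on it belongs to $[1/2,3]$. Let $\theta$ be the reciprocal of this average.

Let $\mathcal P$ consist of the sets of $\mathcal D^i_{j(k)+l}$, written in the variable $y$, that meet $B_8$. By \eqref{e:frame} their diameters are at most $C\beta^l$, which is at most $\delta^N$ for an integer $l\le C\log(1/\delta)$. Then
\[
r^Q\mathcal E(z_0,k,\delta)\le C\int_{D(z_0,8r)}|g^i_{j(k)+l}-g^i_{j(k)}|^2 .
\]
For fixed $k$ these domains have bounded overlap. By orthogonality of martingale differences, the whole sum is at most
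\[
C\sum_i\sum_k\sum_{j=j(k)}^{j(k)+l-1}\|g^i_{j+1}-g^i_j\|^2_{L^2(X)}\le Cl\,\|g\|^2_{L^2(X)} .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{t:fine}}
For small $r$ and $\delta$, let $K_r=\bigcup_{z_0\in K}D(z_0,r)$ and
\begin{gather*}
\mathcal B(\delta,r)=\big\{(z,v):\ z\in K_r,\ \ u(z)-r<v<u(z),\ \ u\big(z+\delta r\,h_r[A](v)\big)\le v\big\},\\
b(\delta,r)=\frac{|\mathcal B(\delta,r)|}{\delta r}\le\frac{|X|}\delta .
\end{gather*}
In the blow-up at $(z_0,r)$ we have, for every $L>0$,
\begin{equation}\label{e:hscale}
rM^{-1}h_{Lr}[A](v_0+rs)=h_L[\Phi'](s).
\end{equation}

\noindent\textbf{Step 1: comparison of two scales.}
Let $c_*$ be small, $\lambda\le\min\{c_*,\sigma\}$ and $r=\lambda^k$. Let $\mathcal N_k$ be a maximal $c_*r$-separated subset of $K$. We take $k\ge k_0$ and $\delta\le\delta_0$, where $k_0$ is large and $\delta_0$ is small in terms of $\lambda$. For $z_0\in\mathcal N_k$ we use the $\lambda\delta$-admissible pair of Lemma~\ref{l:carleson}, the sets \eqref{e:Es}, and the coordinates
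\[
z=z_0+My,\qquad y=p+\theta\Phi(s),\qquad v=v_0+rs .
\]
The Jacobian of $(p,s)\mapsto(z,v)$ is a constant comparable to $r^{Q+1}$.

If $(z,v)\in\mathcal B(\delta,\lambda r)$, then $\dd(z_0,z)\le Cc_*r$ for some $z_0\in\mathcal N_k$. By \eqref{e:lip}, $|p|+|s|\le Cc_*$. We fix $c_*$, independently of $\lambda$, so that this forces $(p,s)\in B_{1/4}\times I$. By \eqref{e:hscale}, $(p,s)$ is then counted by $S_{\lambda\delta}(h_\lambda[\Phi'],B_{1/4})$.

Conversely, let $(p,s)$ be counted by $S_{\lambda\delta}(\frac12h_1[\Phi'],B_{1/2})$. Then $|y|<1$, and $0<U(y)-s\le C\delta^{1/n}<1$ by \eqref{e:Uholder}. Hence $z\in D(z_0,r)$ and $(z,v)\in\mathcal B(\lambda\delta/2,r)$.

The overlap of the sets $D(z_0,r)$ is bounded independently of $\lambda$. Apply Lemmas~\ref{l:gain} and~\ref{l:monotone} with $\lambda\delta$ in place of $\delta$, sum over $\mathcal N_k$, and divide by $\lambda\delta r$. We obtain
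\begin{equation}\label{e:rec}
b(\delta,\lambda^{k+1})\le C_2\lambda^3\,b(\lambda\delta/2,\lambda^k)+\frac{C_\lambda}{\delta^2}\sum_{z_0\in\mathcal N_k}\lambda^{kQ}\mathcal E(z_0,k,\lambda\delta),
\end{equation}
with $C_2$ independent of $\lambda$.

\smallskip\noindent\textbf{Step 2: summation.}
Fix $\lambda$ so that $C_2\lambda^3(2/\lambda)^{5/2}\le1/2$. This also fixes $k_0$ and $\delta_0$. The numbers
\[
\Sigma_j=\sup_{0<\delta\le\delta_0}\delta^{5/2}\sum_{k=k_0}^jb(\delta,\lambda^k)
\]
are finite. Since $\delta^{1/2}\log(1/\delta)$ is bounded, \eqref{e:rec} and Lemma~\ref{l:carleson} give $\Sigma_{j+1}\le\frac12\Sigma_j+C$. Thus $\sum_kb(\delta,\lambda^k)<\infty$ for every $\delta\le\delta_0$. By Fubini's theorem,
\[
\int_K\sum_{k\ge k_0}\frac{|\mathcal B(\delta,\lambda^k)\cap(D(z_0,\lambda^k)\times\R)|}{\lambda^{k(Q+1)}}\,dz_0\le C\delta\sum_{k\ge k_0}b(\delta,\lambda^k)<\infty .
\]
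So for almost every $z_0\in K$ and every rational $\delta\in(0,\delta_0]$, the terms of the inner series tend to $0$. Fix such a point $z_0$.

\smallskip\noindent\textbf{Step 3: identification of the limits.}
Let $U_\infty$ be a limit of the blow-ups along a subsequence of $r=\lambda^k$, and let $L=\lambda^{-i}$ with $i\in\mathbb N$. Use Step~2 at the scales $\lambda^{k-i}$, together with \eqref{e:hscale} and Fatou's lemma. For rational $\delta\le\delta_0$ we find that the set
\begin{equation}\label{e:null}
\big\{(y,s):\ \|y\|<L,\ \ U_\infty(y)-L<s<U_\infty(y),\ \ U_\infty\big(y+\delta L\,h_L[A_\circ](s)\big)<s\big\}
\end{equation}
is negligible.

Now put $\theta=1/g(z_0)$. For $U_\infty$ and $\vartheta\equiv\theta$, the right side of \eqref{e:transport} vanishes. Hence there is a set $E$ such that
\begin{equation}\label{e:E}
\one_{\{U_\infty(y)>s\}}=\one_E\big(y-\theta F_\circ(s)\big)\qquad\text{for a.e. }(y,s).
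\end{equation}
The left side is nonincreasing in $s$, so $A_\circ(s)\cdot\nabla\one_E\ge0$ for all $s\in\R$. Therefore $\nabla\one_E=\nu|\nabla\one_E|$ is a locally finite measure, and $P=\nu\cdot A_\circ$ is nonnegative on $\R$ at $|\nabla\one_E|$-almost every point.

Fix a ball $O$. The set \eqref{e:null} and the graph of $U_\infty$ are negligible. So, for all large $L=\lambda^{-i}$ and all rational $\delta\le\delta_0$,
\[
\one_E(p)\le\one_E\big(p+\delta L\,h_L[A_\circ](s)\big)\qquad\text{for a.e. }(p,s)\in O\times I .
\]
Letting $\delta\to0$ and then $s\to0$ gives $h_L[A_\circ](0)\cdot\nabla\one_E\ge0$ in $O$. This means that $\fint_{-L}^LP\le2P(0)$ for arbitrarily large $L$. A nonnegative polynomial with this property is constant, so $\nu=(1,0,\dots,0)$. Thus $\one_E$ is a nondecreasing function of $p_0$ alone. By \eqref{e:E} and $U_\infty(0)=0$, we conclude that $U_\infty(y)=g(z_0)y_0$. This proves (1).

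\smallskip\noindent\textbf{Step 4: proof of (2).}
Since $\ell\ge d+1\ge2$, the expansion \eqref{e:expansion} implies \eqref{e:littleo} outside $u^{-1}(Z)$. On $u^{-1}(Z)$ we use the density argument of \cite[\S~4]{CMP}. By Lemma~\ref{l:flux} the set $Z$ is countable, so almost every $z\in u^{-1}(Z)$ is a density point of its own level set. For such $z$ there are points $z_h$ with $u(z_h)=u(z)$ and $|z+h-z_h|=o(|h|)$. Theorem~\ref{t:holder} gives $|u(z+h)-u(z)|\le C|z+h-z_h|^{1/\ell}=o(|h|^{1/\ell})$.\qed

\section{A Rademacher theorem in the Engel group and in filiform groups}\label{S:engel}

Let $\mathsf N$ be the shift $\mathsf N(y_0,\dots,y_d)=(0,y_0,\dots,y_{d-1})$. The model filiform group of step $d+1$ is $\R^n\times\R$ with the product
\[
(z,v)\cdot(z',v')=(z+e^{v\mathsf N}z',\,v+v')
\]
and the dilations $(z,v)\mapsto(rz_0,\dots,r^{d+1}z_d,rv)$. Its horizontal layer is spanned by $\partial_v$ and $A_\circ(v)\cdot\nabla_z$. It is the first Heisenberg group for $d=1$ and the Engel group for $d=2$.

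We split the group as $\mathbb W\cdot\mathbb V$, with $\mathbb W=\R^n\times\{0\}$ and $\mathbb V=\{0\}\times\R$. The intrinsic graph of $u:\Omega\subset\mathbb W\to\mathbb V$ is then $\{(z,u(z))\}$, and
\[
(z,u(z))^{-1}\cdot(z',u(z'))=\big(e^{-u(z)\mathsf N}(z'-z),\,u(z')-u(z)\big).
\]
The standard definitions, see \cite{FMS}, take the following form.

\begin{definition}
The function $u$ is \emph{intrinsic Lipschitz} if there is $L$ such that
\[
|u(z')-u(z)|\le L\,\|e^{-u(z)\mathsf N}(z'-z)\|\qquad\text{for all }z,z'\in\Omega .
\]
It is \emph{intrinsically differentiable} at $z$ if $u(z+e^{u(z)\mathsf N}y)=u(z)+cy_0+o(\|y\|)$ for some $c\in\R$.
\end{definition}

\begin{theorem}
Let $d\ge1$ and let $\Omega\subset\mathbb W$ be open. Every intrinsic Lipschitz function $u:\Omega\to\mathbb V$ is intrinsically differentiable almost everywhere.
\end{theorem}

\begin{proof}
The function $u$ is continuous. Take $G>\max\{1,L^n\}$ and an arc $z(v)=p\pm F_\circ(v)/G$ in $\Omega$. Then $e^{-v\mathsf N}(z(v')-z(v))=\pm F_\circ(v'-v)/G$. If $u(z(v))=v$ and $v'\ne v$, it follows that
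\[
|u(z(v'))-v|\le LG^{-1/n}|v'-v|<|v'-v| .
\]
So $u(z(v'))-v'$ has the sign of $v-v'$. If instead $u(z(v))-v$ never vanishes, its sign is constant. In both cases $\chi$ is nonincreasing along the arc. By Lemma~\ref{l:converse}, $u$ is an isentropic solution of $\dv F_\circ(u)=g$ with $g$ bounded; for $d=1$ this equation was derived in \cite{BCSC}. For this flux $W(v)=e^{v\mathsf N}$ and $Z=\emptyset$, so Theorem~\ref{t:fine} gives the conclusion, with $c=g(z)$.
\end{proof}

\section{Continuous weak solutions without H\"older regularity}\label{S:wild}

\begin{theorem}\label{t:wild}
Let $d\ge2$ and $f(u)=(u^2,\dots,u^{d+1})$. For every positive sequence $r_j\downarrow0$ there is a continuous periodic weak solution of $\partial_tu+\dv_xf(u)=0$ whose oscillation on every ball of radius $r_j$ is at least $(4/5)^j$, for all $j\ge0$.
\end{theorem}

For $r_j=e^{-j^2}$ this solution is not H\"older continuous on any open set. By Theorem~\ref{t:holder}, it is not an entropy solution on any open set either. The proof uses convex integration with loops, after Gromov \cite{Gro}; see \cite{CVY} for continuous solutions of one-dimensional \emph{systems}. Let $\T=\R/2\pi\mathbb Z$.

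\begin{lemma}\label{l:loops}
Let $c:\T^3\times\T\to\R^3$ be smooth, and set $m(z)=\fint c(z,\omega)\,d\omega$. Suppose that $\xi(z)\cdot(c(z,\omega)-m(z))=0$ for a continuous unit vector field $\xi$. Then for each $\varepsilon>0$ there is a smooth field $\Xi:\T^3\to\R^3$ with $|\Xi|\le\varepsilon$ and
\[
\dist\big(m(z)+\curl\Xi(z),\,c(z,\T)\big)\le\varepsilon\qquad\text{for all }z .
\]
\end{lemma}

\begin{proof}
Fix $\eta>0$. Cover $\T^3$ by small open cubes $O_1,\dots,O_k$, with each point in at most eight of them. We may assume that $|\xi-\xi_i|\le\eta$ on $O_i$, where $\xi_i$ is a unit vector of rational direction. Choose $\varphi_i\in C_c^\infty(O_i)$ with $\max_i\varphi_i\equiv1$. For a large $R$, set
\[
b_k(z,\omega_1,\dots,\omega_k)=c\Big(z,R\sum_i\varphi_i(z)\cos\omega_i\Big)-m(z),
\]
and let $b_i$ be its average over $\omega_{i+1},\dots,\omega_k$. Expand $c-m$ in Fourier series in $\omega$. Since $\fint e^{\mathrm ia\cos\omega}d\omega\to0$ as $|a|\to\infty$, and some $\varphi_i(z)$ equals $1$, we can fix $R$ so that $|b_0|\le\eta$.

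The difference $b_i-b_{i-1}$ vanishes for $z\notin O_i$ and has zero mean in $\omega_i$. It is orthogonal to $\xi(z)$ and bounded by $2\|c-m\|_\infty$. Its projection $\pi_i$ on $\xi_i^\perp$ therefore differs from it by at most $2\eta\|c-m\|_\infty\one_{O_i}$. Let $P_i$ be a smooth periodic primitive of $\pi_i\times\xi_i$ in $\omega_i$, and set
\[
\Xi_i(z)=\lambda_i^{-1}P_i(z,\lambda_1\xi_1\cdot z,\dots,\lambda_i\xi_i\cdot z),\qquad\lambda_i\xi_i\in\mathbb Z^3 .
\]
Note that $\xi_i\times(\pi_i\times\xi_i)=\pi_i$. Choosing $\lambda_1,\lambda_2,\dots$ successively large, we get $|\Xi_i|+|\curl\Xi_i-\pi_i|\le\eta/k$, where $\pi_i$ is evaluated at $\omega_l=\lambda_l\xi_l\cdot z$. For $\Xi=\sum_i\Xi_i$ this gives $|\Xi|\le\eta$ and $|\curl\Xi-b_k|\le(2+16\|c-m\|_\infty)\eta$. It remains to take $\eta$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:wild}]
It suffices to take $d=2$, since further variables can be ignored. We look for a continuous divergence-free field $(u,u^2,u^3)$ on $\T^3$. Define a diffeomorphism of $\R^3$ and a family of open sets by
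\[
\Gamma(w,p,q)=(w,\ w^2+p,\ w^3+3wp+q),\qquad
\mathcal U_a=\Gamma\big(\{|p-\tfrac53a^2|<\tfrac1{10}a^2,\ |q|<\tfrac12a^3\}\big).
\]

\noindent\textbf{Step 1: each point of $\mathcal U_a$ is the mean of a planar loop in $\mathcal U_{4a/5}$.}
Let $m=\Gamma(w,p,q)\in\mathcal U_a$, and put $V=p/a^2-\frac{16}{15}\in(\frac12,\frac7{10})$. The equation
\begin{equation}\label{e:mean}
-\bar\tau^3-(3V-\tfrac34)\bar\tau=q/a^3
\end{equation}
has a unique solution $\bar\tau\in(-\frac12,\frac12)$, which is smooth in $m$. Indeed, the left side has negative derivative and equals $\pm(\frac32V-\frac14)$ at $\mp\frac12$.

Take the function on $\T$ equal to $1$ for $|\omega|<\pi(1+\bar\tau)/2$ and to $-1$ elsewhere. Its mean is $\bar\tau$ and its variance exceeds $3/4$. Mollify it with a fixed narrow kernel, so that the variance stays above $7/10$, and then contract it towards its mean. This gives $\tau:\T\to[-1,1]$ with mean $\bar\tau$ and variance $V$, smooth in $(m,\omega)$. Define
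\[
c=\Gamma\big(w+a(\tau-\bar\tau),\ \tfrac{16}{15}a^2,\ -a^3(\tau^3-\tfrac34\tau)\big).
\]
This loop lies in $\mathcal U_{4a/5}$, because $\frac{16}{15}=\frac53(\frac45)^2$ and $|\tau^3-\frac34\tau|\le\frac14<\frac12(\frac45)^3$. Its mean is $m$, by \eqref{e:mean} and the identity $\fint\tau^3=\fint(\tau-\bar\tau)^3+3\bar\tau V+\bar\tau^3$. The terms in $\tau^3$ cancel in the third component of $c$. That component is therefore an affine function of the first two, with coefficients smooth in $m$. So the loop lies in a plane through $m$ whose unit normal is continuous in $m$.

\smallskip\noindent\textbf{Step 2: iteration.}
Let $a_j=(4/5)^j$ and $m_0\equiv\Gamma(0,\frac53,0)$. Step~1 and Lemma~\ref{l:loops} produce smooth divergence-free fields $m_j=\Gamma(w_j,p_j,q_j):\T^3\to\mathcal U_{a_j}$ with
\[
m_{j+1}=m_j+\curl\Xi_j,\qquad|w_{j+1}-w_j|\le2a_j .
\]
We take $\Xi_j$ so small that the average of $\curl\Xi_j$ on any ball of radius at least $r_j$ has norm at most $2^{-j}a_j^2/100$. Then $|w_j|\le10$, and $m_j$ converges uniformly to a divergence-free field $m=(u,u^2,u^3)$. On a ball of radius $r_j$ we have $|\fint(m-m_j)|\le a_j^2/50$. Hence
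\[
\fint u^2-\Big(\fint u\Big)^2\ge\fint(w_j^2+p_j)-\Big(\fint w_j\Big)^2-\frac{21}{50}a_j^2\ge a_j^2 ,
\]
and the oscillation of $u$ on that ball is at least $a_j$.
\end{proof}

\appendix
\section{Fluxes with a finite order of nonlinearity}\label{S:app}

\begin{definition}\label{d:order}
A flux $f\in C^\ell(\R;\R^d)$ is \emph{nonlinear of order $\ell$} if $f''(v),\dots,f^{(\ell)}(v)$ span $\R^d$ for every $v$. Equivalently, $A(v),\dots,A^{(\ell-1)}(v)$ span $\R^n$.
\end{definition}

This forces $\ell\ge d+1$, and the Burgers flux has $\ell=d+1$. For $d=1$ and $f\in C^\ell$, Taylor's formula shows that it follows from the condition $|f(v+h)-f(v)-f'(v)h|\ge c|h|^\ell$ of \cite{CMP}. The condition of \cite{LPT,ACCM} on an interval $J$ is
\begin{equation}\label{e:LPT}
|\{v\in J:\ |\xi\cdot A(v)|<\delta\}|\le C\delta^\alpha\qquad\text{for all }|\xi|=1,\ \delta>0 .
\end{equation}
The two notions are compared in \cite[\S~2]{Sil}.

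\begin{lemma}\label{l:flux}
Let $J$ be a compact interval. If \eqref{e:LPT} holds, then $\kappa(a,b)\ge c(b-a)^{1+1/\alpha}$ for all $[a,b]\subset J$. If $f$ is nonlinear of order $\ell$, then $\kappa(a,b)\ge c(b-a)^\ell$ for all $[a,b]\subset J$, and $Z$ is discrete.
\end{lemma}

\begin{proof}
For the first statement, choose $\delta$ with $C\delta^\alpha=(b-a)/2$. Then $|\xi\cdot A|\ge\delta$ on at least half of $[a,b]$.

For the second, let $r=b-a$. Since $\kappa$ increases with the interval, it is enough to treat small $r$. Taylor's formula and the equivalence of norms on polynomials of degree less than $\ell$ give, uniformly in $a\in J$ and $|\xi|=1$,
\[
\int_a^b|\xi\cdot A|\ge c\sum_{j<\ell}r^{j+1}|\xi\cdot A^{(j)}(a)|-o(r^\ell)\ge c'r^\ell .
\]

Finally, fix $v_0$. The map sending $\xi$ to the Taylor polynomial of $\xi\cdot A$ at $v_0$ of degree $\ell-1$ is injective. By Gaussian elimination there is a basis $\xi_0,\dots,\xi_d$ with $\xi_i\cdot A(v_0+s)=s^{k_i}+o(s^{k_i})$, for distinct integers $k_i\le\ell-1$. For $0\le j\le d$,
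\[
s^{j-k_i}\,\xi_i\cdot A^{(j)}(v_0+s)\to k_i(k_i-1)\cdots(k_i-j+1)\qquad\text{as }s\to0 .
\]
The determinant of the limit matrix is the Vandermonde determinant of the $k_i$, which is not zero. Hence $\det W(v_0+s)\ne0$ for small $s\ne0$.
\end{proof}

\end{document}
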